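\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{\mathbb C}
\def\A{\mathbb A}
\def\O{\mathcal O}
\def\I{\mathcal I}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\E{\mathcal E}
\def\R{\mathcal R}
\def\tY{\tilde Y}
\def\del{\partial}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\begin{document}
\title[Poisson varieties without quantization]{Normal Poisson varieties\\ without deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct normal affine Poisson varieties, with a single singular point and of any dimension
at least four, that admit no deformation quantization. In even dimension at least six they may be
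taken generically symplectic.
\end{abstract}
\maketitle

An \emph{affine Poisson variety} is an integral affine scheme $Y=\Spec A$ of finite type over $\C$,
together with a Lie bracket $\{\,,\}$ on $A$ which is a derivation in each argument. On the smooth
locus the bracket is given by a bivector field $\Pi$, and $Y$ is \emph{generically symplectic} if
$\Pi$ has rank $\dim Y$ at a general point. This paper concerns the existence of deformation
quantizations when $Y$ is singular.

\begin{defn}
A \emph{quantization} of $A$ is an associative $\C[[\hbar]]$-bilinear product $*$ on $A[[\hbar]]$
such that, for $a,b\in A$,
\[a*b\equiv ab \pmod \hbar,\qquad a*b-b*a\equiv\hbar\{a,b\}\pmod{\hbar^2}.\]
A \emph{second-order quantization} is a product with the same properties on $A[\hbar]/(\hbar^3)$.
\end{defn}

\begin{remarks*}
(i) The coefficients of $*$ are arbitrary $\C$-bilinear maps. Thus any flat deformation of the
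algebra $A$ inducing the given bracket yields a quantization, once a linear splitting is chosen.\par
(ii) The coefficient of $\hbar$ may have a nonzero symmetric part. For singular $Y$ this is a real
freedom: the variety itself is allowed to deform as it is quantized.
\end{remarks*}

If $Y$ is smooth, a quantization exists by Kontsevich's theorem
\cite{kontsevich,kontsevich-alg,yekutieli}. Existence is also known for several classes of singular
varieties: for affine toric varieties by Filip \cite{filip}, for local complete intersections by
Pridham \cite{pridham}, and for conical symplectic singularities by Losev \cite{losev}.
On the other hand, Mathieu \cite{mathieu} found finite-dimensional Poisson algebras that cannot be
quantized. See also \cite{palamodov} and \cite{schedler}. Mathieu's algebras have nilpotents, which
leaves the question whether Kontsevich's theorem holds for all varieties, or at least for the normal
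ones. As far as we know, no normal counterexample has been given. We show that the answer is
negative, even for isolated singularities and even when there is a dense symplectic leaf.

\begin{thm}\label{main-thm}
Let $n\geq 4$ and $2\leq 2r\leq n$, with $(n,2r)\neq(4,4)$. There is an affine Poisson variety
$Y=\Spec A$ of dimension $n$ and generic rank $2r$ such that\par
(i) $Y$ is normal, and smooth away from one point;\par
(ii) the Poisson structure lifts to a resolution $\tY\to Y$ whose exceptional locus is a smooth
curve;\par
(iii) $A$ has no second-order quantization, and hence no quantization.
\end{thm}

Taking $2r=n$ gives generically symplectic examples in every even dimension $n\geq6$.
The Theorem also has consequences for Hochschild cohomology and for smooth varieties.

\begin{cor}\label{main-cor}
For $Y$ as above, the primary obstruction in $HH^3(A)$ of the first-order deformation
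$ab+\frac\hbar2\{a,b\}$ is nonzero, although the Jacobi identity holds. Moreover, for any sheaf of
algebras quantizing the smooth Poisson variety $\tY$ modulo $\hbar^3$, some global function on $\tY$
does not lift to a global section.
\end{cor}

Our examples are not Cohen--Macaulay. We do not settle the Cohen--Macaulay case, nor that of normal
varieties of dimension at most three, nor that of generically symplectic fourfolds.

The proof is based on the fact, which goes back to Groenewold \cite{groenewold}, that the Moyal
product is not invariant under the flow of a cubic Hamiltonian; the defect is measured by the
third-order operator familiar from the work of Vey \cite{vey}. We take a bundle of symplectic planes
over a curve and reglue it at one point by such a flow. For a general bundle, the classical
obstructions to extending a certain cubic function lie in cohomology groups that vanish. The quantum
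obstruction lies in $H^1$ of the canonical bundle, where the residue theorem detects it. Because the
function vanishes to third order, deforming the variety cannot cancel this class.

\section{Basics on second-order quantizations}

\subsection{Cochains}
Let $A\to R$ be a homomorphism of commutative $\C$-algebras. For a linear map $T:A\to R$ and a
symmetric bilinear map $S:A\times A\to R$, put
\begin{align*}
\delta T(a,b)&=T(ab)-aT(b)-bT(a),\\
\delta S(a,b,c)&=S(ab,c)+S(a,b)c-S(a,bc)-aS(b,c).
\end{align*}
Thus $\delta T=0$ means that $T$ is a derivation. We need the following standard vanishing of
Harrison cohomology.

\begin{lem}\label{harrison-lem}
Suppose $R=A[1/s]$ is smooth over $\C$. If $S$ is symmetric and $\delta S=0$, then $S=\delta T$ for
some linear $T:A\to R$.
\end{lem}
\begin{proof}
The rule $a\cdot b=ab+\epsilon S(a,b)$ makes $A\oplus\epsilon R$ a commutative square-zero extension
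of $A$ by $R$. Inverting $s$ gives a square-zero extension of $R$ by $R$, which splits by
smoothness. Hence there is a ring homomorphism $A\oplus\epsilon R\to R[\epsilon]/(\epsilon^2)$ which
is the identity on $\epsilon R$ and has the form $a\mapsto a-\epsilon T(a)$ on $A$. Its
multiplicativity says that $S=\delta T$.
\end{proof}

\subsection{The Jordan product}
In any associative algebra, the product $a\circ b=\frac12(a*b+b*a)$ has associator
$\frac14[b,[a,c]]$. So for a second-order quantization we have
\begin{equation}\label{jordan-eq}
(a\circ b)\circ c-a\circ(b\circ c)=\tfrac14\hbar^2\{b,\{a,c\}\}.
\end{equation}
This classical identity is the only consequence of associativity that we will use.

By a \emph{local model} on a smooth affine open set $\Spec R\subset Y$ we mean a symmetric bilinear
map $C:R\times R\to R$ such that $ab+\hbar^2C(a,b)$ satisfies \eqref{jordan-eq}, that is,
\[\delta C(a,b,c)=\tfrac14\{b,\{a,c\}\}.\]

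\begin{lem}\label{comparison-lem}
Let $*$ be a second-order quantization of $A$, let $R=A[1/s]$ be smooth, and let $C$ be a local
model on $\Spec R$. Write $a\bullet b=ab+\hbar^2C(a,b)$. There are linear maps $T,T':A\to R$ such
that $\phi=1+\hbar T+\hbar^2T'$ satisfies
\[\phi(a\circ b)\equiv\phi(a)\bullet\phi(b)\pmod{\hbar^3}.\]
\end{lem}
\begin{proof}
Modulo $\hbar^2$ the product $\circ$ is commutative and associative. By Lemma \ref{harrison-lem}
there is a map $\psi=1+\hbar T$ which is multiplicative modulo $\hbar^2$. Write
\[\psi(a\circ b)-\psi(a)\bullet\psi(b)=\hbar^2S(a,b),\]
with $S$ symmetric. Using this formula twice, we get
\[\psi((a\circ b)\circ c)=(\psi a\bullet\psi b)\bullet\psi c+\hbar^2\bigl(S(ab,c)+S(a,b)c\bigr),\]
and similarly for the other bracketing. Both $\circ$ and $\bullet$ satisfy \eqref{jordan-eq}, so
subtraction gives $\delta S=0$. Now choose $T'$ with $\delta T'=-S$.
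\end{proof}

\subsection{Moyal models}\label{moyal-sec}
Suppose that $\{a,b\}=\sum\pi^{ij}D_ia\,D_jb$ on $\Spec R$, where $(\pi^{ij})$ is a constant skew
matrix and the $D_i$ are commuting derivations of $R$. The Moyal product
\[a*b=\sum_{k\geq0}\frac{\hbar^k}{2^kk!}\sum\pi^{i_1j_1}\cdots\pi^{i_kj_k}\,
D_{i_1}\cdots D_{i_k}a\;D_{j_1}\cdots D_{j_k}b\]
is associative, and its coefficient of $\hbar$ is skew. By \eqref{jordan-eq},
\begin{equation}\label{moyal-eq}
C(a,b)=\tfrac18\sum\pi^{ij}\pi^{kl}\,D_iD_ka\;D_jD_lb
\end{equation}
is a local model. It has order at most $2$ in each argument.

\section{An obstruction}
Let $Y=\Spec A$ be an affine Poisson variety, $U$ an open subset of its smooth locus, and
$\I\subset\O_U$ a coherent ideal. Cover $U$ by principal open subsets $U_i=\Spec R_i$ of $Y$, and
write $U_i\cap U_j=U_{ij}=\Spec R_{ij}$. Suppose a local model $C_i$ is given on each $U_i$.

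\begin{prop}\label{obstruction-prop}
Assume that $A$ has a second-order quantization, and that the restriction map
$A\to H^0(U,\O_U/\I^2)$ is surjective. Let $f\in A$ restrict to a section of $\I^3$. Then there are
$h_i\in R_i$ with the following property. Whenever $f=\sum_ka_kb_k$ on $U_{ij}$, with
$a_k,b_k\in\I(U_{ij})$, we have
\begin{equation}\label{obstruction-eq}
\sum_k(C_j-C_i)(a_k,b_k)\equiv h_j-h_i\pmod\I.
\end{equation}
\end{prop}
\begin{proof}
Write $a\circ b=ab+\hbar S_1(a,b)+\hbar^2S_2(a,b)$, and let $T_i,T_i':A\to R_i$ be given by
Lemma \ref{comparison-lem}. Comparing coefficients of $\hbar$ and $\hbar^2$ gives
\begin{equation}\label{coeff-eq}
\begin{split}
\delta T_i(a,b)&=-S_1(a,b),\\
\delta T'_i(a,b)&=T_ia\;T_ib+C_i(a,b)-T_iS_1(a,b)-S_2(a,b).
\end{split}
\end{equation}
Fix $i,j$. By the first equation, $v=T_j-T_i$ is a derivation $A\to R_{ij}$, so it extends to a
vector field on $U_{ij}$. Since $\delta(C_j-C_i)=0$, Lemma \ref{harrison-lem}, applied to the smooth
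algebra $R_{ij}$, gives a linear map $D:R_{ij}\to R_{ij}$ with $\delta D=C_j-C_i$.
From \eqref{coeff-eq} we obtain, for $a,b\in A$,
\begin{align*}
\delta(T_j'-T_i')(a,b)&=va\;T_ib+vb\;T_ia+va\;vb-vS_1(a,b)+\delta D(a,b),\\
\delta(vT_i)(a,b)&=va\;T_ib+vb\;T_ia-vS_1(a,b),\\
\delta(\tfrac12v^2)(a,b)&=va\;vb.
\end{align*}
Therefore $T_j'-T_i'-vT_i-\frac12v^2-D$ is a derivation $A\to R_{ij}$, and it too extends to a vector
field. Vector fields map $\I^{k+1}$ into $\I^k$. Evaluating on $f$, we get
\begin{equation}\label{Df-eq}
Df\equiv T_j'f-T_i'f-v(T_if)\pmod\I.
\end{equation}

Next, $T_jf-T_if=vf$ lies in $\I^2$. So the functions $T_if$ define a global section of
$\O_U/\I^2$, which by hypothesis comes from some $g\in A$. Then
\[v(T_if)\equiv vg=T_jg-T_ig\pmod\I.\]
Setting $h_i=T_i'f-T_ig$, we can rewrite \eqref{Df-eq} as $Df\equiv h_j-h_i$. Finally,
$D(a_kb_k)\equiv\delta D(a_k,b_k)$ modulo $\I$, because $a_k,b_k\in\I$. This proves
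\eqref{obstruction-eq}.
\end{proof}

\section{The varieties}
We use the following standard facts about vector bundles on a smooth projective complex curve (see
\cite{hartshorne-ample,hartshorne-curves,huybrechts-lehn}). Semistability is open in families and is
preserved by symmetric powers. A bundle is ample if and only if all its nonzero quotient bundles have
positive degree. In particular, a semistable bundle of positive degree is ample, and so is a bundle
containing an ample subsheaf of full rank. Ampleness is preserved by quotients, extensions and tensor
products.

\subsection{A bundle on a curve}
Let $M$ be a smooth projective curve of genus $5$. Fix a line bundle $N$ of degree $2$ and an
isomorphism $N^4\simeq K_M$.

\begin{lem}\label{bundle-lem}
There is a semistable bundle $V$ of rank $2$ on $M$, with trivial determinant, such that\par
(a) $H^0(S^iV)=0$ for $1\leq i\leq4$;\par
(b) $H^0(V\otimes N^j)=0$ for all $j\leq2$.
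\end{lem}
\begin{proof}
The group $\pi_1(M)$ surjects onto a free group of rank two, so it has a representation in $SU(2)$
with dense image. The associated bundle is semistable \cite{narasimhan-seshadri}. It satisfies (a),
because holomorphic sections of a unitary flat bundle are parallel. On the other hand, for a general
line bundle $L$ of degree $0$, the bundle $L\oplus L^{-1}$ satisfies (b) for $j=1,2$, because
$\deg N^j$ is less than the genus.

For a sufficiently ample line bundle $H$, both bundles are extensions of $H$ by $H^{-1}$. Such
extensions are parametrized by a vector space, and the conditions just considered are open. So a
general extension satisfies all of them. The cases $j\leq0$ of (b) follow from (a) and semistability.
\end{proof}

Since $S^iV$ is self-dual and semistable of degree $0$, Serre duality gives
\begin{equation}\label{vanishing-eq}
H^1(S^iV\otimes N^b)=0\qquad\text{if } b\geq5,\ \text{ or if } b=4 \text{ and } 1\leq i\leq4.
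\end{equation}
Put $\V=V\otimes N$. By Riemann--Roch, $\chi(S^3\V)=4(6-4)>0$. We fix a nonzero section
\[f_3\in H^0(S^3\V)\]
and a point $p\in M$ where it does not vanish.

Cover $M$ by affine open sets $M_1,\dots,M_\ell$, where $M_2\cup\dots\cup M_\ell=M\setminus\{p\}$.
We take them small enough that each carries an \'etale coordinate $t$, a generator $u$ of $N$, and a
frame $\xi,\eta$ of $V$ with $\xi\wedge\eta=1$. Then
\[x=u\xi,\qquad y=u\eta\]
is a frame of $\V$. On $M_1$ we arrange that $t$ vanishes exactly at $p$, and that
\begin{equation}\label{f3-eq}
f_3=c\,x^3+(\text{terms divisible by }y),\qquad c(p)\neq0.
\end{equation}

\subsection{Gluing}\label{gluing-sec}
Let $B=\Spec_M\bigoplus_{j\in\mathbb Z}N^j$. This is a $\C^*$-bundle over $M$ with fibre coordinate
$u$. Over each $M_\alpha$, take the product of $T^*(B|_{M_\alpha})$ with the plane whose coordinates
are $\xi,\eta$. On it consider the $1$-form
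\[\theta=P\,dt+Q\,\frac{du}u+\tfrac12(\xi\,d\eta-\eta\,d\xi),\]
where $P,Q$ are the cotangent coordinates. A change of the frame $\xi,\eta$ adds a term
$q(\xi,\eta)dt$ to the last summand, where $q$ is a quadratic form with coefficients in $\O_M$.
Hence the transformation rules for $t,u,\xi,\eta$ extend uniquely to rules for $P,Q$ under which
$\theta$ is globally defined. These rules leave $Q$ unchanged, and replace $P$ by an $\O_M$-linear
combination of $P$, $Q$ and $q$.

Now we reglue the chart over $M_1$. In place of $\xi,P,Q$ we declare its coordinates to be
\begin{equation}\label{shear-eq}
\xi_1=\xi+\frac{u\eta^2}t,\qquad P_1=P-\frac{u\eta^3}{3t^2},\qquad Q_1=Q+\frac{u\eta^3}{3t},
\end{equation}
keeping $t,u,\eta$. This is an invertible substitution over $M_1\setminus\{p\}$, and it preserves
$d\theta$ (see \S\ref{appendix}). So we obtain a symplectic sixfold over $M$.

The coordinates other than $P$ transform among themselves and generate a sheaf of Poisson
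subalgebras. The same holds for the coordinates other than $P,Q$. If $r=1$ we discard both $P$ and
$Q$; if $r=2$ we discard $P$; and if $r\geq3$ we keep both. The result has dimension $4$, $5$ or $6$,
and rank $2$, $4$ or $6$, respectively. By our assumption on $(n,2r)$, we can reach dimension $n$ and
rank $2r$ by multiplying with an affine space $\A^m$, $m\geq 0$, with coordinates $Z_1,\dots,Z_m$ and
a constant Poisson structure $\Pi_Z$. In the coordinates of any chart, the resulting bivector is
\begin{equation}\label{Pi-eq}
\Pi=\del_\xi\wedge\del_\eta+\del_P\wedge\del_t+\del_Q\wedge u\del_u+\Pi_Z,
\end{equation}
where terms involving discarded variables are omitted and $\{\xi,\eta\}=1$.

\subsection{Adding the divisor $u=0$}\label{divisor-sec}
Let $w$ denote the list of functions $u^7P,u^7Q,u^7Z_1,\dots,u^7Z_m$, again without the discarded
variables. Enlarge the chart over $M_\alpha$ to
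\[\tY_\alpha=\Spec\O(M_\alpha)[u,x,y,w].\]
For $\alpha=1$ it is understood that we use the coordinates \eqref{shear-eq}. Thus $w$ is formed from
$P_1,Q_1$, and $x$ is replaced by
\[x_1=u\xi_1=x+y^2/t.\]
The transition maps and their inverses are polynomial in these coordinates. Their linear parts are
the transition matrices of a bundle $N\oplus\V\oplus\W$. Here $\W$ is an iterated extension of copies
of $N^7$ and at most one copy of $N^7\otimes T_M\simeq N^3$. When the coordinates of a chart are
expressed in those of a chart $\alpha\neq1$, the nonlinear terms are as follows:
\begin{equation}\label{nonlinear-eq}
\begin{array}{ll}
\text{for }u:&\text{none};\\
\text{for }x,y:&\text{quadratic forms in }x,y;\\
\text{for }w:&u^5\text{ times sums of quadratic and cubic forms in }x,y.
\end{array}
\end{equation}
So the $\tY_\alpha$ glue to a smooth irreducible $n$-fold $\tY=\Spec_M\R$, where $\R$ is a sheaf of
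$\O_M$-algebras. We identify $M$ with the section $u=x=y=w=0$.

In the new coordinates, the vector fields $\del_\xi,\del_\eta$ of \eqref{Pi-eq} become
$u\del_x,u\del_y$. Each of $\del_P,\del_Q,\del_{Z_k}$ becomes $u^7$ times a coordinate vector field,
$\del_t$ is unchanged, and $u\del_u$ becomes $u\del_u+x\del_x+y\del_y+7\sum w_k\del_{w_k}$. All of
these are regular on $\tY_\alpha$, and they commute. Hence $\Pi$ extends to a Poisson structure on
$\tY$, and \eqref{moyal-eq} defines a bidifferential operator $C_\alpha$ on each $\tY_\alpha$.

\subsection{Contraction}
\begin{lem}\label{contraction-lem}
The ring $A=H^0(\tY,\O_{\tY})$ is a finitely generated normal domain. The morphism
$\tY\to Y=\Spec A$ is proper, contracts $M$ to a point $o$, and maps $\tY\setminus M$
isomorphically onto $Y\setminus\{o\}$.
\end{lem}
\begin{proof}
We first show that $\R$ is generated as an algebra by ample bundles of functions vanishing on $M$.
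Since $tx=tx_1-y^2$, the sheaf $\R$ contains $\V(-p)$, which is semistable of slope $1$. Let
$\E\subset\R$ be the $\O_M$-submodule generated by
\[\V(-p)\oplus S^2(\V(-p))\]
together with $x_1,y$ near $p$. Away from $p$ it equals $\V\oplus S^2\V$. It is a bundle of rank $5$
containing an ample subsheaf of full rank, so it is ample.

Let $\E^2$ be the image of $S^2\E$ in $\R$. Away from $p$ it contains $S^2\V\oplus S^3\V$. By
\eqref{nonlinear-eq}, the modules spanned by $w$ and $u^5\E^2$ in the various charts glue to a bundle
$\W'\subset\R$, and there is an exact sequence
\[0\to N^5\otimes\E^2\to\W'\to\W\to0.\]
So $\mathcal F=N\oplus\E\oplus\W'$ is ample, and $\Sym\mathcal F\to\R$ is surjective.

Thus $\tY$ is a closed subvariety of $\Spec_M\Sym\mathcal F$ containing the zero section $M$. By
ampleness, there is a proper morphism from $\Spec_M\Sym\mathcal F$ to an affine variety which
contracts the zero section to a point and is an isomorphism over the complement of that point
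(Grauert's criterion; see \cite[\S3]{hartshorne-ample}). Restrict it to $\tY$ and take the Stein
factorization. Normality of $A$ follows from that of $\tY$.
\end{proof}

The bracket on $\tY$ makes $A$ a Poisson algebra. This proves assertions (i) and (ii) of
Theorem \ref{main-thm}.

\section{Proof of Theorem}
It remains to prove (iii). Let $\I\subset\O_{\tY}$ be the ideal generated by $x,y$ (by $x_1,y$ on
$\tY_1$). Its zero locus is $\Sigma=\Spec_M\Sym(N\oplus\W)$. We will apply Proposition
\ref{obstruction-prop} to $U=\tY\setminus M=Y\setminus\{o\}$ and $\I|_U$.

\subsection{Step 1: from bundles on the curve to ideals}
Give $u,x,y$ weight $1$, and give each entry of $w$ weight $3$. The monomials of degree $i$ in $x,y$,
degree $j$ in $u$ and degree $k$ in $w$ form a local frame of
\[G_{ijk}=S^i\V\otimes N^j\otimes S^k\W.\]
This bundle is an iterated extension of bundles $S^iV\otimes N^b$ with $b\geq i+j+3k$. Therefore
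\eqref{vanishing-eq} gives
\begin{equation}\label{G-eq}
H^1(M,G_{ijk})=0\qquad\text{if } i\geq2 \text{ and } i+j+3k\geq4.
\end{equation}
Every nonlinear term in \eqref{nonlinear-eq} lies in $\I^2$ and has strictly greater weight than the
coordinate it modifies. The same is true for the inverse transition maps. Hence the monomials with
$i\geq2$ and weight at least $4$ span a globally defined ideal $\mathcal J\subset\I^2$.

We claim that
\begin{equation}\label{ideals-eq}
H^1(\tY,\mathcal J)=0,\qquad H^1(\tY,\I^4)=0.
\end{equation}
Let $\mathfrak a$ be either ideal, and let $\mathfrak n$ be the ideal of $M$. By Lemma
\ref{contraction-lem}, $H^1(\tY,\mathfrak a)$ is a finite $A$-module supported at $o$. By the theorem
on formal functions and the Artin--Rees lemma, it equals
$\varprojlim_d H^1(\mathfrak a/(\mathfrak a\cap\mathfrak n^d))$. Each quotient
$(\mathfrak a\cap\mathfrak n^d)/(\mathfrak a\cap\mathfrak n^{d+1})$ is a direct sum of bundles
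$G_{ijk}$ to which \eqref{G-eq} applies. This proves the claim.

Now $\I^3/\I^4=S^3\V\otimes\O_\Sigma$. So by \eqref{ideals-eq} there is a function
\[f\in H^0(\tY,\I^3)\subset A,\qquad f\equiv f_3\pmod{\I^4}.\]

\subsection{Step 2: from first-order jets to functions}
We show that $A\to H^0(U,\O_U/\I^2)$ is surjective. The transition maps are linear modulo $\I^2$, so
\[\O_{\tY}/\I^2\simeq\O_\Sigma\oplus(\V\otimes\O_\Sigma).\]
Every section of this sheaf over $\Sigma\setminus M$ extends to $\Sigma$. If $\W\neq0$, this holds
because $M$ has codimension at least $2$ in $\Sigma$. If $\W=0$, it holds because $H^0(N^j)$ and
$H^0(\V\otimes N^j)$ vanish for $j<0$. Hence
\[H^0(U,\O_U/\I^2)=\bigoplus_{i\in\{0,1\}}\ \bigoplus_{j,k\geq0}H^0(M,G_{ijk}).\]

Consider first a summand of weight at most $2$, so that $k=0$. If $i=0$, its elements are sections of
$N^j$, which are already functions on $\tY$. If $i=1$, the summand is $H^0(V\otimes N)$ or
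$H^0(V\otimes N^2)$, and it vanishes by Lemma \ref{bundle-lem}(b).

Now consider a summand of weight at least $3$. On monomials of such weight, the transition maps agree
with their linear parts modulo $\mathcal J$. Therefore a section of $G_{ijk}$ defines a global section
of $\O_{\tY}/\mathcal J$, lifting the given section of $\O_{\tY}/\I^2$. By \eqref{ideals-eq}, it lifts
further to $A$.

\subsection{Step 3: the residue}
Suppose that $A$ has a second-order quantization. For each $\alpha$, cover $U\cap\tY_\alpha$ by
principal open subsets of $Y$, and equip these with the local model $C_\alpha$. Steps 1 and 2 verify
the hypotheses of Proposition \ref{obstruction-prop}, so we obtain functions $h_i$. We now evaluate
the left side of \eqref{obstruction-eq}. It is zero when $U_i,U_j$ are assigned to the same chart.

Suppose they are assigned to different charts $\alpha,\beta$. Then $U_{ij}$ lies over
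$M\setminus\{p\}$, and we may regard $f_3$ as a cubic form in the linear coordinates $x,y$. Write
$f-f_3$ as a sum of products $ab$ with $a\in\I^3$ and $b\in\I$. These contribute zero modulo $\I$,
since the $C_\alpha$ have order at most $2$ in each argument. Write $f_3$ itself as a sum of products
$ab$, with $a$ a quadratic form and $b$ a linear form in $x,y$.

For such $a,b$, the computation in \S\ref{appendix} shows that $C_\alpha(a,b)=C_\beta(a,b)$ if
$\alpha,\beta\neq1$. It also shows that, for $\alpha\neq 1$ and with the $t,u,x,y$ chosen on $M_1$,
\[(C_1-C_\alpha)(a,b)=-\frac{u^4}{4t}\,a_{xx}b_x=-\frac{u^4}{12t}\,\del_x^3(ab).\]
By \eqref{f3-eq}, the sum of these terms is $-c\,u^4/2t$.

Consequently the restrictions of the $h_i$ to $\Sigma\setminus M$ glue to a function $h'$ over
$M\setminus\{p\}$ and a function $h''$ over $M_1$, with
\[h''-h'=-\frac{c\,u^4}{2t}.\]
Restrict this equation to the surface $w=0$ in $\Sigma\setminus M$, which is the $\C^*$-bundle $B$,
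and take the component of degree $4$ in $u$. Under $N^4\simeq K_M$, the component of $h'$ is a regular
$1$-form on $M\setminus\{p\}$, and that of $h''$ is a regular $1$-form on $M_1$. As $c(p)\neq0$, the
first form has a simple pole at $p$ and no other pole. This contradicts the residue theorem, and
Theorem \ref{main-thm} is proved.\qed

\begin{proof}[Proof of Corollary \ref{main-cor}]
If the primary obstruction vanished, then $ab+\frac\hbar2\{a,b\}$ would extend to a second-order
quantization. Next, let $\mathcal A$ be a sheaf of flat $\C[\hbar]/(\hbar^3)$-algebras quantizing
$\tY$, and suppose that $H^0(\mathcal A)\to A$ is onto. A linear section of this map extends to a map
$A[\hbar]/(\hbar^3)\to H^0(\mathcal A)$, which is bijective, as one sees by filtering by powers of
$\hbar$. This again gives a second-order quantization of $A$.
\end{proof}

\begin{remarks*}
(i) The obstruction is local: $A[1/s]$ has no second-order quantization for any $s$ with $s(o)\neq0$.
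Indeed, the surjectivity in Step 2 is preserved by localization. The class found in Step 3 lies in
$H^1(\Sigma\setminus M,\O)$, an $A$-module supported at $o$, so it remains nonzero after inverting
$s$.\par
(ii) Since $M$ has codimension at least $3$ in $\tY$, the group $H^1(U,\O)=H^1(\tY,\O)$ contains
$H^1(M,\O_M)\neq0$. Thus $Y$ has depth $2$ at $o$. In particular it is not toric, not a local complete
intersection and not a symplectic singularity, in agreement with the existence theorems quoted
above.
\end{remarks*}

\section{Appendix: two computations}\label{appendix}
First we check that \eqref{shear-eq} preserves $d\theta$. Put $\sigma=u/t$, so that
$d\sigma=\sigma(du/u-dt/t)$. The substitution adds $\frac13\eta^3d\sigma$ to $P\,dt+Q\,du/u$. It adds
$-\frac12\sigma\eta^2d\eta-\frac12\eta^3d\sigma$ to $\frac12(\xi\,d\eta-\eta\,d\xi)$. Altogether it
adds the exact form $-d(\sigma\eta^3/6)$ to $\theta$.

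Second, we compare the local models on functions $a,b$ of $t,u,x,y$ alone. This class of functions is
the same in all charts, and it is killed by $\del_P,\del_Q,\del_{Z_k}$. Since the vector fields in
\eqref{Pi-eq} commute, only the first summand of \eqref{Pi-eq} contributes to \eqref{moyal-eq}. For
$\alpha\neq1$ we therefore have
\[C_\alpha(a,b)=\tfrac18\bigl(a_{\xi\xi}b_{\eta\eta}-2a_{\xi\eta}b_{\xi\eta}+a_{\eta\eta}b_{\xi\xi}\bigr)
=\frac{u^4}8\bigl(a_{xx}b_{yy}-2a_{xy}b_{xy}+a_{yy}b_{xx}\bigr).\]
This is invariant under $SL_2$, so it does not depend on $\alpha$ and may be computed in the linear
frame chosen on $M_1$. The operator $C_1$ is given by the same formula in the coordinates
$x_1=x+y^2/t$ and $y$. That is, $\del_x$ is kept, and $\del_y$ is replaced by
$\nabla=\del_y-(2y/t)\del_x$. We have
\[\nabla\del_xa=a_{xy}-\frac{2y}ta_{xx},\qquad
\nabla^2a=a_{yy}-\frac{4y}ta_{xy}+\frac{4y^2}{t^2}a_{xx}-\frac2ta_x.\]
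On substituting, the terms with a factor $y/t$ or $y^2/t^2$ cancel, and there remains
\[(C_1-C_\alpha)(a,b)=-\frac{u^4}{4t}\bigl(a_{xx}b_x+a_xb_{xx}\bigr).\]
For $a$ quadratic and $b$ linear, this is the formula used in Step 3.

\end{document}
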